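# A short proof that quasidensity, type (FP) and type (NI) coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that, for maximally monotone operators on a real Banach space, quasidensity, type (FP) and type (NI) are equivalent. Type (FP) is obtained from the intermediate value theorem on a line segment, and the same argument gives type (FPV). A variant proves the equivalence of quasidensity and type (FP) without using the bidual, which answers a question of Simons. It also gives strong maximality.

## 1. The theorem

Let $E$ be a real Banach space and $B=E\times E^*$. For $b=(x,x^*)\in B$ put
$$\|b\|^2=\|x\|^2+\|x^*\|^2,\qquad q(b)=\langle x,x^*\rangle,\qquad r(b)=q(b)+\tfrac12\|b\|^2\ge0 .$$
We identify a multifunction with its graph $A\subset B$, always assumed nonempty. It is *monotone* if $q(a-a')\ge0$ for all $a,a'\in A$.

Say that $A$ is *maximal in* $\Omega\subset B$ if it contains every $c\in\Omega$ such that $q(a-c)\ge0$ for all $a\in A\cap\Omega$. A monotone set $A$ is

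- *quasidense* if $\inf_{a\in A}r(a-c)=0$ for all $c\in B$;
- *of type (FP)* if it is maximal in every set $E\times U$ that meets $A$, where $U\subset E^*$ is open and convex;
- *of type (FPV)* if it is maximal in every set $U\times E^*$ that meets $A$, where $U\subset E$ is open and convex;
- *of type (NI)* if $\inf_{(s,s^*)\in A}\langle s^*-w^*,\hat s-w^{**}\rangle\le0$ for all $(w^*,w^{**})\in E^*\times E^{**}$, where $\hat s$ is the canonical image of $s$ in $E^{**}$.

**Theorem 1.** *For a maximally monotone set $A\subset B$, the following are equivalent:*

(a) *$A$ is quasidense;*

(b) *$A$ is of type (FP);*

(c) *$A$ is of type (NI).*

*These conditions imply that $A$ is of type (FPV).*

This is the main theorem of Simons [10, Theorem 8.3], together with [10, Theorem 5.2]. The versions for closed monotone sets follow at once, because (a) and (b) each force maximality. For (b), take $U=E^*$. For (a), if $q(a-c)\ge0$ for all $a\in A$, then $\frac12\|a-c\|^2\le r(a-c)$, so $c\in\overline A=A$.

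### Previous proofs

The hardest part has been to obtain type (FP), a notion due to Fitzpatrick and Phelps [3]. One route passes through Gossez's type (D). It combines (NI)⇒(D), due to Marques Alves and Svaiter [6], with (D)⇒(FP), due to Simons [8]. Voisei and Zălinescu [13] obtained (FP) and (FPV) within their theory of strongly representable operators.

The proof in [10] extends the operator to $E^*\times E^{**}$. It approximates points of the extension by sequences in the graph, using the formula for the biconjugate of a maximum. It also needs either a sum theorem with range constraints or a conjugacy computation for a partial inf-convolution. Simons says that avoiding the approximation machinery "seems a hard problem" [10, Remark 8.4]. In the introductions of [10] and [11] he asks for a proof of (a)⇔(b) that does not depend on the bidual. His later streamlined treatment [12] does not cover type (FP).

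The implication (b)⇒(c) is due to Bauschke, Borwein, Wang and Yao [1], who use Goldstine's theorem and two limit passages. The equivalence (a)⇔(c) comes from [5, 9, 13], with self-contained accounts in [11, 12].

### What is new

1. Types (FP) and (FPV) follow from one elementary argument on a segment (Step 3). It uses no sum theorem, no extension of the operator and no weak compactness.
2. The implication (b)⇒(c) follows by testing type (FP) on a single half-space (Step 1).
3. The equivalence (a)⇔(b), type (FPV), and the fuzzy criteria and strong maximality of [10] all receive proofs without the bidual (Sections 4 and 5).

Step 2 is the known argument of [4, 13, 12], condensed and included in full. The proof of (a)⇒(c) is a shorter form of the one in [11]. Rescaling is a standard device, used for example in [4, 13].

Sections 2 and 3 contain the whole proof of Theorem 1. The only result they quote is the Hahn–Banach theorem, used once.

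## 2. Preliminaries

We use the following form of the Hahn–Banach sandwich theorem, or Fenchel duality [7].

**(HB)** *Let $X$ be a normed space, $f:X\to(-\infty,\infty]$ proper and convex, and $k:X\to\mathbb R$ continuous and convex. If $f+k\ge m\in\mathbb R$, then some $\ell\in X^*$ satisfies $f\ge m+\ell+k^*(-\ell)$.*

Here $k^*(\ell)=\sup_X(\ell-k)$. If $k=\frac12\|\cdot\|^2$, then $k^*=\frac12\|\cdot\|^2$.

Write $(x,x^*)\cdot(y,y^*)=\langle x,y^*\rangle+\langle y,x^*\rangle$. Then $q(b-c)=q(b)-b\cdot c+q(c)$ and $|b\cdot c|\le\|b\|\|c\|$. The functions $q$ and $r$ are Lipschitz on bounded sets, and
$$q\big((1-t)b+tc\big)=(1-t)q(b)+tq(c)-t(1-t)q(b-c).\tag{1}$$

From now on $A$ is maximally monotone. Put
$$d(b)=\operatorname{dist}(b,A),\qquad g(b)=\sup_{a\in A}\,[-q(b-a)],\qquad \varphi=g+q .$$
By monotonicity $g=0$ on $A$, and by maximality $g>0$ off $A$. The function $g$ is lower semicontinuous, so $A$ is closed. The Fitzpatrick function [2], $\varphi(b)=\sup_{a\in A}[b\cdot a-q(a)]$, is convex and equals $q$ on $A$.

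For all $b,c\in B$ we have
$$\|b-c\|^2\le4\,[g(b)+r(b-c)]+6\,d(c)^2,\tag{2}$$
$$\tfrac12\|b-c\|^2\le r(b-c)+2g(b)+2g(c).\tag{3}$$
To prove (2), let $a\in A$, $u=b-c$ and $v=a-c$. Then
$$g(b)+r(u)\ge r(u)-q(u-v)=\tfrac12\|u\|^2+u\cdot v-q(v)\ge\tfrac14\|u\|^2-\tfrac32\|v\|^2 .$$
Now let $\|v\|\to d(c)$. Inequality (3) holds because (1) and the convexity of $\varphi$ give
$$0\le 4g\big(\tfrac{b+c}2\big)\le2g(b)+2g(c)+q(b-c).$$

All the properties in Theorem 1 are invariant under translations of $A$.

## 3. Proof of Theorem 1

### Step 1. Each of (a) and (b) implies (c)

Suppose that (c) fails at $(w^*,w^{**})$. Translate so that $w^*=0$, and put $\psi=-w^{**}$. Then for some $m>0$,
$$\langle s,s^*\rangle+\psi(s^*)\ge m\qquad\text{for all }(s,s^*)\in A.\tag{4}$$

*Condition (b) fails.* By (4), no point of $A$ has second coordinate $0$. Fix $(y,y^*)\in A$ and choose $w\in E$ with $\langle w,y^*\rangle=-\psi(y^*)$. The open convex set
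$$U=\{u^*\in E^*:\langle w,u^*\rangle+\psi(u^*)<m\}$$
contains $0$ and $y^*$. If $(s,s^*)\in A$ and $s^*\in U$, then (4) gives $\langle s-w,s^*\rangle>0$. But $(w,0)\notin A$, so $A$ is not maximal in $E\times U$.

*Condition (a) fails.* Since $\frac12\|s\|^2-\langle s,u^*\rangle\ge-\frac12\|u^*\|^2$, we always have
$$r(s,s^*-u^*)\ge\langle s,s^*\rangle+\tfrac12\|u^*-s^*\|^2-\tfrac12\|u^*\|^2.\tag{5}$$
The function $F=\frac12\|\cdot\|^2+\psi$ is bounded below on $E^*$. Choose $u^*$ with $F(u^*)\le\inf F+m/2$. By (4), (5) and the linearity of $\psi$, every $(s,s^*)\in A$ satisfies
$$r(s,s^*-u^*)\ge m+F(u^*-s^*)-F(u^*)\ge m/2 .$$
So quasidensity fails at $(0,u^*)$.

### Step 2. (c) implies (a)

We first show that
$$\inf_{b\in B}\,[g(b)+r(b-c)]=0\qquad\text{for all }c\in B.\tag{6}$$
Translate so that $c=0$. The infimum is then $m=\inf(\varphi+\frac12\|\cdot\|^2)\in[0,\infty)$. By (HB) there is $\ell=(z^*,z^{**})\in B^*$ with $\varphi\ge m+\ell+\frac12\|\ell\|^2$. For $a=(s,s^*)\in A$ this gives
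$$\langle s^*-z^*,\hat s-z^{**}\rangle=q(a)-\ell(a)+\langle z^*,z^{**}\rangle\ge m+\tfrac12\|\ell\|^2+\langle z^*,z^{**}\rangle\ge m .$$
So (c) forces $m=0$, which proves (6).

We now deduce (a) from (6) alone. Fix $c\in B$ and $0<\varepsilon\le1$. Put $b_0=c$ and choose successively $b_1,b_2,\dots$ with
$$g(b_n)+r(b_n-b_{n-1})\le4^{-n}\varepsilon^2 .$$
By (3), $\|b_{n+1}-b_n\|^2\le5\cdot4^{-n}\varepsilon^2$ for $n\ge1$. Hence $b_n$ converges to a point $a$ with $\|a-b_1\|\le3\varepsilon$. Lower semicontinuity gives $g(a)=0$, so $a\in A$.

By (2), $\|b_1-c\|^2\le1+6d(c)^2$. Since $r$ is Lipschitz on bounded sets,
$$r(a-c)\le r(b_1-c)+C\varepsilon\le\varepsilon^2+C\varepsilon,$$
with $C$ independent of $\varepsilon$. This proves (a).

### Step 3. (c) implies (b) and type (FPV)

Let $\Omega$ be $E\times U$ or $U\times E^*$, with $U$ open and convex, and let $p\in A\cap\Omega$. After a translation, we are given that $0\in\Omega$ and $q\ge0$ on $A\cap\Omega$. We must show that $0\in A$.

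*Rescaling.* Fix $\rho>0$ with $q(p)\le\rho^2$. The maps
$$T_\lambda(x,x^*)=(x/\lambda,\lambda x^*),\qquad\lambda>0,$$
preserve $q$, maximal monotonicity and condition (c). They dilate $U$ by the factor $\lambda$ if $U\subset E^*$, and by $1/\lambda$ if $U\subset E$. The projection of the segment $[0,p]$ is a compact subset of the open set $U$. So, after applying a suitable $T_\lambda$ to $A$, $\Omega$ and $p$, we may assume that
$$\Omega\text{ contains every point within distance }3\rho\text{ of }[0,p].$$
The rescaled set $A$ is quasidense by Step 2.

*The segment argument.* Suppose that $0\notin A$, so that $d(0)>0$. If $d(0)\le\rho$, put $t=0$. Otherwise, since $d$ is continuous and $d(p)=0$, choose $t\in(0,1)$ with $d(tp)=\rho$. In both cases $\delta=d(tp)$ satisfies
$$0<\delta\le\rho,\qquad t(1-t)q(p)\le\tfrac14\delta^2 .$$

By quasidensity, choose $a\in A$ with $r(a-tp)<\frac14\delta^2$. By (2), $\|a-tp\|^2\le7\delta^2<9\rho^2$. Hence $a\in\Omega$, and so $q(a)\ge0$. Also $q(a-p)\ge0$ by monotonicity. Now (1) gives
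$$q(a-tp)=(1-t)q(a)+tq(a-p)-t(1-t)q(p)\ge-\tfrac14\delta^2 .$$
Since $\|a-tp\|\ge\delta$, we obtain $r(a-tp)\ge\frac12\delta^2-\frac14\delta^2=\frac14\delta^2$. This contradicts the choice of $a$, and Theorem 1 is proved. ∎

## 4. Removing the bidual

To prove (a)⇔(b) and type (FPV) without $E^{**}$, replace (c) by the following condition.

(d) *For all $c=(z,z^*)\in B$ and $\mu>0$,*
$$\inf_{b=(x,x^*)\in B}\big[g(b)+q(b-c)+\mu\|x^*-z^*\|^2\big]\le0 .$$

This condition is invariant under translations and under the maps $T_\lambda$. To derive it from (a) or (b), we may take $c=0$. The expression in brackets is then $\varphi(b)+\mu\|x^*\|^2$.

**(b) implies (d).** If (d) fails, then (4) holds with $\psi=\mu\|\cdot\|^2$ and some $m>0$. The proof in Step 1 that (b) fails applies unchanged. It used only that $\psi$ is continuous and convex, with $\psi(0)=0$.

**(a) implies (d).** We use the telescoping and averaging familiar from proximal algorithms. Let $\varepsilon>0$ and $u_0^*=0$. Choose successively $a_n=(s_n,s_n^*)\in A$ with $r(s_n,s_n^*-u_{n-1}^*)<\varepsilon$, and put $u_n^*=u_{n-1}^*-s_n^*$. By (5),
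$$q(a_n)+\tfrac12\|u_n^*\|^2-\tfrac12\|u_{n-1}^*\|^2<\varepsilon .$$
Let $b=(x,x^*)$ be the mean of $a_1,\dots,a_N$, so that $u_N^*=-Nx^*$. Averaging these inequalities and using the convexity of $\varphi$ gives
$$\varphi(b)+\tfrac N2\|x^*\|^2<\varepsilon .$$
Taking $N\ge2\mu$ proves (d).

For the converses we apply (HB) on $E$ instead of $B$.

**Lemma 2.** *Assume (d). Let $k:E\to\mathbb R$ be continuous and convex. Suppose that $h(x^*)=k^*(-x^*)$ is finite and continuous, and that $h\le C(1+\|\cdot\|^2)$ for some $C$. Then*
$$\inf_{(x,x^*)\in B}\,[\varphi(x,x^*)+k(x)+h(x^*)]=0 .$$

*Proof.* Call the infimum $m$. Since $\varphi\ge q$ and $k(x)+h(x^*)\ge-\langle x,x^*\rangle$, we have $0\le m<\infty$. The function $f(x)=\inf_{x^*}[\varphi(x,x^*)+h(x^*)]$ satisfies $f+k\ge m$, and is convex and proper. By (HB) there is $z^*\in E^*$ with
$$\varphi(x,x^*)-\langle x,z^*\rangle+h(x^*)-h(z^*)\ge m\qquad\text{for all }(x,x^*)\in B.$$
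Let $\varepsilon>0$. The continuity and growth of $h$ give $\mu>0$ such that
$$h(x^*)-h(z^*)\le\varepsilon+\mu\|x^*-z^*\|^2\qquad\text{for all }x^*\in E^* .$$
For $b=(x,x^*)$ and $c=(0,z^*)$ we have $\varphi(b)-\langle x,z^*\rangle=g(b)+q(b-c)$. So (d) gives $m\le\varepsilon$. ∎

**(d) implies (a), (b) and type (FPV).** Lemma 2 with $k=\frac12\|\cdot\|^2$, applied to the translates of $A$, is exactly (6). We saw in Step 2 that (6) implies (a). Step 3 used only that (c) implies (a) and is invariant under translations and the maps $T_\lambda$. It therefore applies with (d) in place of (c). ∎

## 5. The fuzzy criteria and strong maximality

Lemma 2 also gives [10, Theorems 6.1, 6.2 and 6.5], again without the bidual.

**Theorem 3.** *Let $A$ be closed, monotone and quasidense. Let $K=\{w\}\times W$ with $W\subset E^*$ nonempty, convex and weak-star compact, or let $K=W\times\{w^*\}$ with $W\subset E$ nonempty, convex and weakly compact. Put*
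$$R(b)=\tfrac12\operatorname{dist}(b,K)^2+\max_{c\in K}q(b-c).$$
*Then $\inf_AR=0$. If moreover $\max_{c\in K}q(a-c)\ge0$ for all $a\in A$, then $A\cap K\ne\emptyset$.*

Conversely, the first conclusion for all singletons $K$ is the definition of quasidensity.

*Proof.* Translate so that $w=0$, or $w^*=0$. Then $R(x,x^*)=\langle x,x^*\rangle+k(x)+h(x^*)$, where in the two cases respectively
$$k(x)=\tfrac12\|x\|^2+\max_{v^*\in W}\langle-x,v^*\rangle,\qquad h(x^*)=\tfrac12\operatorname{dist}(x^*,W)^2,$$
$$k(x)=\tfrac12\operatorname{dist}(x,W)^2,\qquad h(x^*)=\tfrac12\|x^*\|^2+\max_{v\in W}\langle-v,x^*\rangle .$$
In both cases $h(x^*)=k^*(-x^*)$, and hence $R\ge0$. In the second case this identity is immediate. In the first it follows from the weak-star separation formula
$$\operatorname{dist}(x^*,W)=\sup_{\|x\|\le1}\,\min_{v^*\in W}\langle x,v^*-x^*\rangle .$$

The set $W$ is bounded, so Lemma 2 applies. It gives $b_n\in B$ with $g(b_n)+R(b_n)\to0$, and both terms are nonnegative. The sequence $(b_n)$ is bounded, because $\varphi$ has a continuous affine minorant and $k(x)+h(x^*)\ge\frac12\|b\|^2-C\|b\|$ for some $C$.

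For $a\in A$ we have $r(a-b)\ge\frac12d(b)^2-g(b)$, so quasidensity gives $d^2\le2g$. Thus there are $a_n\in A$ with $\|a_n-b_n\|\to0$. Since $R$ is Lipschitz on bounded sets, $R(a_n)\to0$.

Under the additional hypothesis, it follows that $\|a_n-c_n\|\to0$ for some $c_n\in K$. By monotonicity, $\liminf_n q(a-c_n)\ge0$ for every $a\in A$. One coordinate is constant on $K$, so $q(a-\cdot)$ is continuous on $K$ in its compact weak-star or weak topology. A cluster point $c\in K$ of $(c_n)$ therefore satisfies $q(a-c)\ge0$ for all $a\in A$. By maximality, $c\in A$. ∎
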